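\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wL}{\widetilde{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Forward-Backward Stochastic Differential Systems for Navier-Stokes Equations with Finite-Energy and Critical Data}
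\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen, Qiu and Tang associated a forward-backward stochastic differential system (FBSDS) to the Navier-Stokes equation and solved it locally in time for data in $H^m$, $m>d/2$. We solve it globally, on the given probability space, for all data in $L^2$ and in every dimension $d\ge2$. Its Markovian solutions of finite energy correspond one-to-one to the weak solutions of the Navier-Stokes equation, and the supremum of the backward state has a moment of order $1+2/d$. For $m\ge d/2-1$ we prove local uniqueness without assuming that the backward state is Markovian or bounded. In dimension three both exponents are optimal. In particular, there is an $L^2$ datum for which, with no external force, every Leray-Hopf solution gives a backward state whose supremum has no moment of order greater than $5/3$.
\end{abstract}

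\noindent Keywords: forward-backward stochastic differential system, Navier-Stokes equation, Leray-Hopf solution, critical space, vortex ring.

\section{Introduction}

Let $T>0$, $\nu>0$ and $d\ge2$. We study the terminal value problem in $\bR^d$
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+\frac\nu2\Delta u+(u\cdot\nabla)u+\nabla p+f=0,\quad t\le T;\\
&\dv u=0,\qquad u(T)=G,
\end{aligned}\right.
\end{equation}
where $G$ and $f$ are divergence free. The field $-u(T-\cdot)$ solves the usual Navier-Stokes equation with viscosity $\nu/2$. Delbaen, Qiu and Tang \cite{DQT} represented \eqref{NS} by the following forward-backward stochastic differential system (FBSDS), driven by independent Brownian motions $W$ and $B$:
\begin{equation}\label{FBSDS}
\left\{\begin{aligned}
dX_s(t,x)&=Y_s(t,x)\,ds+\sqrt\nu\,dW_s,\quad s\in[t,T];\\
X_t(t,x)&=x;\\
-dY_s(t,x)&=(f+\wY_0)(s,X_s(t,x))\,ds-\sqrt\nu\,Z_s(t,x)\,dW_s;\\
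Y_T(t,x)&=G(X_T(t,x));\\
-d\wY_s(t,x)&=\frac{27}{2s^3}\sum_{i,j=1}^dY^i_tY^j_t(t,x+B_s)\big(B^i_{\frac{2s}3}-B^i_{\frac s3}\big)\big(B^j_s-B^j_{\frac{2s}3}\big)B_{\frac s3}\,ds-\widetilde Z_s(t,x)\,dB_s,\quad s>0;\\
\wY_\infty(t,x)&=0.
\end{aligned}\right.
\end{equation}
Here $X$ is the position of a particle, $Y$ is its velocity, and $\wY_0$ is the pressure gradient. Their main theorem concerns $d=2,3$, an integer $m>d/2$, $G\in H^m$ and $f\in L^2(0,T;H^{m-1})$. It gives a local solution with $Y_t(t,x)=u(t,x)$, unique among those for which $\wY_0\in L^2H^{m-1}$ and $Y(t,x)\in L^2(t,T;L^\infty(\Omega))$.

Later work has followed two lines. The first keeps \emph{a full representation of the velocity} and works with regular solutions. Chen, Cruzeiro and Qian \cite{CCQ} solved related forward-backward systems locally in the Besov spaces $B^s_{q,r}$ with $s>\max\{1,d/q\}$; an earlier system on a diffeomorphism group is in \cite{CS}. The Lagrangian formula of Constantin and Iyer \cite{CI} (see also \cite{Zh10}) was extended to $W^{1,q}$, $q>d$, by Zhang \cite{Zh16}, and to $H^s$, $s>d/2$, by Olivera \cite{Ol}. The second line treats \emph{the particle equation} with a given rough drift. R\"ockner and Zhao \cite{RZ} reached the critical Serrin classes. For Leray solutions in dimension three, Zhang and Zhao \cite{ZZ} constructed weak solutions of the particle equation, and Galeati \cite{Gal} proved strong existence and pathwise uniqueness for almost every starting point. As noted in \cite{Gal}, it is not known whether the Constantin-Iyer formula holds for Leray solutions. On the other hand, a global theory in dimension three cannot be expected to stay within regular solutions: blow-up under a smooth force has recently been announced (see \cite{LR}).

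We show that FBSDS \eqref{FBSDS} is valid for all weak solutions. The terms used in the next statement are defined in Sections 2 and 3.

\begin{thm}\label{thm-intro}
Let $d\ge2$, $m\ge0$, $G\in H^m_\sigma$ and $f\in L^1(0,T;H^m_\sigma)$.

(i) FBSDS \eqref{FBSDS} has a solution on all of $[0,T]$ with $(X,Y,Z)(t,x)\in S^2\times S^{1+2/d}\times L^2_\sF$ for almost all $(t,x)$. The relation $u(t,x)=Y_t(t,x)$ is a bijection between its Markovian solutions of finite energy and the weak solutions of \eqref{NS}.

(ii) If $m\ge d/2-1$, then on some interval $[T_0,T]$ there is exactly one solution such that $\wY_0\in L^1(T_0,T;H^m)$ and $Y(t,x)\in\bigcup_{q>1}S^q$ for almost all $(t,x)$. If $d=2$, one can take $T_0=0$.

(iii) Let $d=3$. The exponent $1+2/d=5/3$ in (i) cannot be increased, even for $f=0$, and (ii) is false for every $m<1/2$.
\end{thm}

The data of \cite{DQT} satisfy the assumptions of (ii) with $m-1$ in place of $m$, and the solutions considered there belong to the corresponding uniqueness class. So (ii) extends their result to the scaling-critical exponent and removes the boundedness condition on $Y$. The natural hope is a unique global square-integrable solution for all data of finite energy. This is true for $d=2$. For $d=3$, both uniqueness and square integrability fail in the Leray-Hopf class.

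The exponent $5/3$ has a simple meaning. A vortex ring of unit energy and diameter $\ell$ has speed $\ell^{-3/2}$ and lives for a time $\ell^2$. It therefore sweeps a volume $\ell^{5/2}$, and $\ell^{5/2}\ell^{-3q/2}$ stays bounded as $\ell\to0$ exactly when $q\le5/3$. Section 6 turns this into a proof, without using stability of vortex rings.

Several ingredients are due to others. The forward flow comes from DiPerna-Lions theory \cite{DL,LL,Gal}. Integrating BSDE estimates over the starting point goes back to Barles and Lesigne \cite{BL}. The uniqueness proof adapts Yudovich's argument \cite{Yu} to a backward equation, using the spaces of Chemin and Lerner \cite{CL}. The failure of (ii) for $m<1/2$ follows from (i) and the example of Albritton, Bru\'e and Colombo \cite{ABC}.

Section 2 fixes the notation and collects auxiliary lemmas. Section 3 defines solutions and states the results in full. Section 4 treats FBSDEs of Burgers' type with critical data. Existence and uniqueness are proved in Section 5, and optimality in Section 6. The appendix contains the proofs of two lemmas.

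\section{Preliminaries}
\subsection{Notations}

The filtered space $(\Omega,\sF,\{\sF_s\},\bP)$ satisfies the usual conditions and carries independent $d$-dimensional Brownian motions $W$ and $B$. On $[t,T]$, $S^q$ is the space of continuous adapted processes with $E\sup_s|Y_s|^q<\infty$, and $L^2_\sF$ is the space of square-integrable predictable processes. We put
\[
\bar X_s=x+\sqrt\nu\,(W_s-W_t),\qquad \cH_s=e^{s\nu\Delta/2}.
\]
``Almost all $(t,x)$'' means almost every $t$ and, for each such $t$, almost every $x$. A superscript $\eps$ denotes mollification in space, and a subscript $\sigma$ indicates divergence-free fields. We write $\nabla v=(\partial_jv^i)$, $q'=q/(q-1)$, and $L^aH^m$, $L^aL^b$ for mixed norms with time outside. The ball of radius $R$ centred at $x$ is $\bB_R(x)$, and $\bB_R=\bB_R(0)$.

Let $\mathbf P$ be the Leray projection, and set
\[
\Pi(v)=\nabla(-\Delta)^{-1}\dv\dv(v\otimes v)=-(\mathbf I-\mathbf P)\dv(v\otimes v).
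\]
The energy space on $[T_0,T]$ is $\cE=L^\infty L^2\cap L^2H^1$. It embeds in $L^{2+4/d}_{t,x}$, so
\begin{equation}\label{alpha}
(v\cdot\nabla)v,\ \Pi(v)\in L^\alpha_{t,x}\quad\text{for }v\in\cE,\qquad \alpha:=\frac{d+2}{d+1}.
\end{equation}

A \emph{weak solution} of \eqref{NS} is a divergence-free $u\in\cE$, weakly continuous in $L^2$, which satisfies \eqref{NS} in distributions with $\nabla p=\Pi(u)$. It is a \emph{Leray-Hopf solution} if for all $t$
\[
\|u(t)\|_{L^2}^2+\nu\int_t^T\|\nabla u\|_{L^2}^2\,ds\le\|G\|_{L^2}^2+2\int_t^T\langle f,u\rangle\,ds .
\]
For $m\ge d/2-1$, it is a \emph{strong solution} if $u\in C([T_0,T];H^m)\cap L^2H^{m+1}$; then $u\in L^4L^{2d}$.

We use the following classical facts \cite{BCD,Lem,Lions}. For $G\in L^2_\sigma$ and $f\in L^1L^2_\sigma$, a Leray-Hopf solution exists on $[0,T]$. At most one weak solution belongs to $L^4L^{2d}$. For $d=2$, $G\in H^m_\sigma$ and $f\in L^1H^m_\sigma$, the strong solution exists on $[0,T]$.

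\subsection{Auxiliary results}

The first lemma is the DiPerna-Lions theorem applied along each Brownian path; see \cite{LL} and \cite[Section 2.1]{Gal}.

\begin{lem}\label{lem-flow}
Let $u\in L^2(t,T;H^1_\sigma)$. There is a jointly measurable family $X_s(t,x)$ such that, for almost every $x$, the process $X(t,x)$ is continuous and adapted, is a measurable function of $(W_s-W_t)_{s\ge t}$, and solves
\[
dX_s=u(s,X_s)\,ds+\sqrt\nu\,dW_s,\qquad X_t=x.
\]
Moreover, for all $s\in[t,T]$ and all Borel functions $h\ge0$,
\begin{equation}\label{incomp}
\int_{\bR^d}E\,h(X_s(t,x))\,dx=\int_{\bR^d}h(x)\,dx .
\end{equation}
\end{lem}

The second is the local form of Girsanov's theorem; see \cite[Theorems 7.4 and 7.7]{LS} and \cite[Proposition 5.3.10]{KS}.

\begin{lem}\label{lem-gir}
Let $X_s=\bar X_s+\int_t^sY_r\,dr$, where $Y$ is progressively measurable and $\int_t^T|Y_s|^2ds<\infty$ a.s.

(i) The law of $X$ is absolutely continuous with respect to that of $\bar X$.

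(ii) If $Y_s=u(s,X_s)$ for a Borel function $u$, the law of $X$ is determined by $(u,t,x)$.

(iii) If in addition $\int_t^T|u(s,\bar X_s)|^2ds<\infty$ a.s., then
\[
d\bQ=\exp\Big(-\frac1{\sqrt\nu}\int_t^TY_s\cdot dW_s-\frac1{2\nu}\int_t^T|Y_s|^2ds\Big)d\bP
\]
is a probability measure, under which $(X-x)/\sqrt\nu$ is a Brownian motion.
\end{lem}

By (i), composing an almost everywhere defined function with $X$ is unambiguous. The next two lemmas are proved in the appendix. The second is in the spirit of the density estimates of \cite{BKR}.

\begin{lem}\label{lem-cov}
Let $v\in L^2(t,T;H^1)$, and let $Y$ be a continuous semimartingale with $Y_s=v(s,\bar X_s)$, $ds\otimes d\bP$-a.e. Then $d\langle Y^i,\bar X^j\rangle_s=\nu\,\partial_jv^i(s,\bar X_s)\,ds$.
\end{lem}

\begin{lem}\label{lem-dens}
Let $X$ be as in Lemma \ref{lem-gir}, with $\sup_sE|Y_s|^q<\infty$ for some $q>1$. If $1<k<\infty$ and $kq>d$, there is a constant $C$ such that
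\[
E|h(X_s)|\le C(s-t)^{-\frac d{2k}}\|h\|_{L^k},\qquad t<s\le T,\quad h\in L^k .
\]
\end{lem}

\section{FBSDS associated with the Navier-Stokes equation}

\begin{defn}
A \emph{solution} of FBSDS \eqref{FBSDS} on $[T_0,T]$ consists of processes $(X,Y,Z)(t,x)$ and a Borel function $\wY_0$ with the following properties for almost all $(t,x)$.

(a) $X$ and $Y$ are continuous and adapted, $Z$ is predictable, the integral $\int_t^T\big(|Z_s|^2+|f+\wY_0|(s,X_s)\big)ds$ is a.s. finite, and the first four lines of \eqref{FBSDS} hold.

(b) $Y_t(t,x)=v(t,x)$ for a deterministic Borel function $v$, called the \emph{field} of the solution. The generator of the last BSDE is integrable on $\Omega\times(\eps,\infty)$ for each $\eps>0$. The process $\wY_s$ is the conditional expectation, given $(B_r)_{r\le s}$, of its integral over $(s,\infty)$, and $\wY_0(t,x)=\lim_{\eps\downarrow0}E\wY_\eps(t,x)$.

The solution has \emph{finite energy} if $v\in\cE$. It is \emph{Markovian} if $Y_s=v(s,X_s)$, $ds\otimes d\bP$-a.e., for almost all $(t,x)$. It is \emph{of order $m$} if $\wY_0\in L^1(T_0,T;H^m)$ and $Y(t,x)\in\bigcup_{q>1}S^q$ for almost all $(t,x)$. Solutions that agree for almost all $(t,x)$ are identified.
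\end{defn}

The field is not assumed to be divergence free. Theorem \ref{thm-intro} follows from Leray's existence theorem and the next three results.

\begin{thm}\label{thm-global}
Let $G\in L^2_\sigma$, $f\in L^1(0,T;L^2_\sigma)$ and $0\le T_0<T$. The field of every Markovian solution of finite energy on $[T_0,T]$ coincides a.e. with a weak solution of \eqref{NS}. Conversely, every weak solution $u$ is the field of exactly one Markovian solution. For this solution $\wY_0=\Pi(u)$ and $Z_s=\nabla u(s,X_s)$, and with $Y^*=\sup_{t\le s\le T}|Y_s(t,x)|$ we have
\begin{equation}\label{main-est}
\esssup_t\int_{\bR^d}E\Big[\min\big\{(Y^*)^2,(Y^*)^{1+2/d}\big\}+\int_t^T\big(|Y_s|^2+|Z_s|^2\big)ds\Big]dx<\infty .
\end{equation}
\end{thm}

\begin{thm}\label{thm-unique}
Let $m\ge d/2-1$, $G\in H^m_\sigma$ and $f\in L^1(0,T;H^m_\sigma)$. Then \eqref{NS} has a strong solution $u$ on some interval $[T_0,T]$. On every such interval, FBSDS \eqref{FBSDS} has exactly one solution of order $m$, namely the Markovian solution with field $u$.
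\end{thm}

\begin{thm}\label{thm-sharp}
Let $d=3$.

(i) There is $G\in L^2_\sigma$ with the following property. If $u$ is any Leray-Hopf solution with $f=0$ on any interval $[T_0,T]$, then the Markovian solution with field $u$ satisfies, for almost all $(t,x)$,
\[
E\sup_{t\le s\le T}|Y_s(t,x)|^q=\infty\qquad\text{for every }q>5/3 .
\]

(ii) Let $0\le m<1/2$ and $G=0$. There is $f\in L^1(0,T;H^m_\sigma)$ such that FBSDS \eqref{FBSDS} has two distinct solutions of order $m$ on every interval $[T_0,T]$.
\end{thm}

\begin{rmk}
We prove optimality only for $d=3$. Below the critical exponent, we do not know whether every solution of finite energy is Markovian. The Constantin-Iyer formula involves $\nabla_xX$, and its validity for weak solutions is not settled here.
\end{rmk}

We first identify the last BSDE. The computation is that of \cite{DQT}, under a weaker assumption.

\begin{lem}\label{lem-press}
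If $v(t)\in H^1$, then the last BSDE of \eqref{FBSDS} with $Y_t(t,\cdot)=v(t)$ is solvable in the sense of (b), and $\wY_0(t,\cdot)=\Pi(v(t))$ a.e.
\end{lem}

\begin{proof}
Put $h=v(t)\otimes v(t)\in W^{1,\alpha}$. The expected modulus of the generator is at most $Cs^{-3/2}e^{s\Delta}|h|(x)\le Cs^{-3/2-d/(2\alpha)}$, which is integrable on $(\eps,\infty)$. So $\wY$ is well defined, and $\widetilde Z$ is given by martingale representation. The three Brownian increments are independent with variance $s/3$. After a Gaussian integration by parts in each of them,
\[
E\wY_\eps=\frac12\int_\eps^\infty\nabla\dv\dv e^{s\Delta/2}h\,ds=e^{\eps\Delta/2}\Pi(v(t)).
\]
Since $\Pi(v(t))\in L^\alpha$, this converges a.e. to $\Pi(v(t))$.
\end{proof}

\section{FBSDEs for PDEs of Burgers' type with critical data}

In this section $m\ge d/2-1$, so that $H^m\subset L^2\cap L^d$. For $\mathbf A\in\{\mathbf I,\mathbf P\}$ we consider
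\begin{equation}\label{burg}
\partial_tw+\frac\nu2\Delta w+\mathbf A(w\cdot\nabla)w+F=0
\end{equation}
on a compact interval $I$, in the class
\begin{equation}\label{class}
w\in C(I;H^m)\cap L^2(I;H^{m+1}),\qquad \sup_{2\le R<\infty}R^{-1/2}\|\nabla w\|_{L^1(I;L^R)}<\infty .
\end{equation}
The next lemma is a version of the Fujita-Kato theorem in the form given by Chemin and Lerner \cite{CL}.

\begin{lem}\label{lem-burg}
Let $F\in L^1(T_0,T;H^m)$, and let $\mathcal K\subset H^m$ be compact. There is $\delta>0$ such that, for every $g\in\mathcal K$ and every $I=[t_1,t_0]\subset[T_0,T]$ of length at most $\delta$, equation \eqref{burg} has a solution in the class \eqref{class} with $w(t_0)=g$.
\end{lem}

\begin{proof}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood-Paley blocks, and put $\|w\|^2_{\wL^\rho H^s}=\sum_j4^{js}\|\Delta_jw\|^2_{L^\rho(I;L^2)}$. The solution of the linear problem belongs to $C(I;H^m)$ and satisfies \cite[Chapter 2]{BCD}
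\begin{equation}\label{heat}
\|w\|_{\wL^\rho H^{m+2/\rho}}\le C\big(\|g\|_{H^m}+\|F\|_{\wL^1H^m}\big),\quad1\le\rho\le\infty,
\end{equation}
and $\|F\|_{\wL^1H^m}\le C\|F\|_{L^1H^m}$. We also have
\[
\|ab\|_{\wL^1H^m}\le C\|a\|_{\wL^4H^{m+1/2}}\|b\|_{\wL^{4/3}H^{m+1/2}} .
\]
Indeed, in Bony's decomposition the paraproducts are controlled by $\sum_{k\le j}\|\Delta_ka\|_{L^\rho L^\infty}\le C2^{j/2}\|a\|_{\wL^\rho H^{m+1/2}}$. The $j$-th block of the remainder is at most $C2^{jd/2}\sum_{k\ge j-3}2^{-k(2m+1)}c_k$ in $L^1L^2$, where $\sum c_k$ is bounded by the product of the two norms. Finally $d/2-2m-1\le-m$.

Hence the bilinear term of Duhamel's formula is bounded on $\wL^4H^{m+1/2}\cap\wL^{4/3}H^{m+3/2}$. The linear term tends to zero in this space as $\delta\to0$, uniformly in $g\in\mathcal K$ and $I$. The contraction principle gives a solution, and \eqref{heat} places it in $C(I;H^m)\cap L^2H^{m+1}\cap\wL^1H^{m+2}$. By the Bernstein and Cauchy-Schwarz inequalities,
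\[
\|\nabla w\|_{L^1L^R}\le C\sum_j2^{-jd/R}\,2^{j(1+d/2)}\|\Delta_jw\|_{L^1L^2}\le C\sqrt R\,\|w\|_{\wL^1H^{m+2}} .\qedhere
\]
\end{proof}

The field $w$ need not be bounded, and $\nabla w$ need not belong to $L^1L^\infty$. It nevertheless decouples every solution with a moment of order greater than one.

\begin{prop}\label{prop-dec}
Let $G\in H^m$ and $F\in L^1(t,T;H^m)$. Let $w$ solve \eqref{burg} on $[t,T]$ with $\mathbf A=\mathbf I$ and $w(T)=G$, in the class \eqref{class}. Suppose that
\[
dX_s=Y_s\,ds+\sqrt\nu\,dW_s,\quad X_t=x;\qquad -dY_s=F(s,X_s)\,ds-\sqrt\nu\,Z_s\,dW_s,\quad Y_T=G(X_T),
\]
and that $Y\in S^q$ for some $q>1$. Then $Y_s=w(s,X_s)$ a.s. for every $s\in(t,T]$. Also $Y_t=w(t,x)$ a.s., unless $x$ lies in a null set that depends only on $w$ and $t$.
\end{prop}

\begin{proof}
We may assume $q\le2$. Fix $k\in(d/q,d)$ and $s_0\in(t,T)$. By Lemma \ref{lem-dens}, with $C$ independent of $R$,
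\begin{equation}\label{kry}
\|h(X_s)\|_{L^R(\Omega)}\le C\|h\|_{L^{kR}},\qquad s\in[s_0,T],\quad 1\le R<\infty .
\end{equation}
In particular $G(X_T)$ and $\int_{s_0}^T|F(r,X_r)|dr$ are integrable. Since $Y\in S^q$, it follows that
\[
Y_s=E\Big[G(X_T)+\int_s^TF(r,X_r)\,dr\,\Big|\,\sF_s\Big],\qquad s\ge s_0 .
\]
It\^o's formula gives
\[
w^\eps(s,X_s)=E\Big[G^\eps(X_T)+\int_s^T\Big\{\big(F+(w\cdot\nabla)w\big)^\eps(r,X_r)-\nabla w^\eps(r,X_r)Y_r\Big\}dr\,\Big|\,\sF_s\Big].
\]
We have $w\in L^\infty L^d$ and $\nabla w\in L^1L^R$ for all finite $R\ge2$. So $(w\cdot\nabla)w\in L^1L^{k_1}$ for some $k_1\in[k,d)$, and $\nabla w\in L^1L^{kq'}$. By \eqref{kry}, every term converges in $L^1(\Omega)$ as $\eps\to0$. Therefore $D_s:=Y_s-w(s,X_s)$ satisfies
\[
D_s=E\Big[\int_s^T\nabla w(r,X_r)D_r\,dr\,\Big|\,\sF_s\Big],\qquad s\ge s_0 .
\]

Put $b=d/k\in(1,q)$. By \eqref{kry}, $D_s$ is bounded in $L^b(\Omega)$ on $[s_0,T]$. Let $y(s)=E|D_s|$, let $R$ be large, and put $\theta=b'/R$. Interpolation gives $\|D_r\|_{L^{R'}(\Omega)}\le y(r)^{1-\theta}\|D_r\|_{L^b(\Omega)}^\theta$. Hence
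\[
y(s)\le C\int_s^T\|\nabla w(r)\|_{L^{kR}}\,y(r)^{1-\theta}\,dr ,
\]
with $C$ independent of $R$. Integrating this inequality and using \eqref{class}, we get
\[
y(s)\le\big(C\theta\|\nabla w\|_{L^1L^{kR}}\big)^{1/\theta}\le\big(C'R^{-1/2}\big)^{R/b'} .
\]
Letting $R\to\infty$ gives $y=0$ on $[s_0,T]$, and $s_0$ is arbitrary.

Finally, $\int E|w(s,\bar X_s)-w(t,x)|^2dx\to0$ as $s\downarrow t$, because $w$ is continuous in $L^2$. Along some sequence $s_n\downarrow t$ we therefore have $w(s_n,\bar X_{s_n})\to w(t,x)$ in probability for almost every $x$. By Lemma \ref{lem-gir}(i) the same holds with $X$ in place of $\bar X$. Since $Y$ is continuous, $Y_t=w(t,x)$.
\end{proof}

\section{Proofs of Theorems \ref{thm-global} and \ref{thm-unique}}

\subsection{Proof of Theorem \ref{thm-global}}

\textbf{Step 1. Construction.} Let $u$ be a weak solution, and put $F=f+\Pi(u)\in L^1L^2+L^1L^\alpha$. Fix $t$, take $X$ from Lemma \ref{lem-flow}, and define
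\[
Z_s=\nabla u(s,X_s),\qquad Y_s=u(t,x)-\int_t^sF(r,X_r)\,dr+\sqrt\nu\int_t^sZ_r\,dW_r .
\]
By \eqref{incomp}, $E\int_t^T\big(|Z_s|^2+|F(s,X_s)|\big)ds<\infty$ for almost every $x$. So $Y$ is a continuous semimartingale. Mollifying \eqref{NS} gives
\[
\partial_su^\eps+\frac\nu2\Delta u^\eps+(u\cdot\nabla)u^\eps=-F^\eps+\mathcal R_\eps,\qquad \mathcal R_\eps=(u\cdot\nabla)u^\eps-\big((u\cdot\nabla)u\big)^\eps ,
\]
and $\mathcal R_\eps\to0$ in $L^1_{t,x}$. By It\^o's formula,
\[
u^\eps(s,X_s)=u^\eps(t,x)-\int_t^s(F^\eps-\mathcal R_\eps)(r,X_r)\,dr+\sqrt\nu\int_t^s\nabla u^\eps(r,X_r)\,dW_r .
\]
For fixed $s$, \eqref{incomp} shows that every term converges in $L^1(\Omega\times\bB_R)$ for each $R$. Hence $Y_s=u(s,X_s)$, $dx\otimes d\bP$-a.e. Taking $s=T$ gives the terminal condition, and Fubini's theorem gives the forward equation. Together with Lemma \ref{lem-press}, this shows that $(X,Y,Z,\Pi(u))$ is a Markovian solution with field $u$.

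\medskip
\textbf{Step 2. The estimate.} Let $\varphi(y)=(1+|y|^2)^{\frac12+\frac1d}-1$, which is comparable to $\min\{|y|^2,|y|^{1+2/d}\}$. Since $d\ge2$,
\[
|\nabla\varphi(y)|\le C\min\{|y|,|y|^{2/d}\},\qquad|\nabla\varphi|^2\le C\varphi,\qquad|\nabla^2\varphi|\le C .
\]
Apply It\^o's formula to $\varphi(Y)$, stopped when $|Y|\ge N$. By the Burkholder-Davis-Gundy inequality, the expected supremum of the martingale term is at most $\frac12E\sup\varphi(Y)+CE\int_t^T|Z_s|^2ds$. Absorb the first term, let $N\to\infty$, and integrate in $x$ using \eqref{incomp}:
\[
\int_{\bR^d}E\sup_s\varphi(Y_s)\,dx\le C\|u(t)\|_{L^2}^2+C\int_t^T\!\!\int_{\bR^d}\big(|u||f|+|u|^{2/d}|\Pi(u)|+|\nabla u|^2\big)\,dx\,ds .
\]
We have $|u|^{2/d}\in L^{d+2}_{t,x}$, and $d+2=\alpha'$. So the right side is finite by \eqref{alpha}. The other terms of \eqref{main-est} are bounded by $\|u\|^2_{L^2H^1}$.

\medskip
\textbf{Step 3. The equation for the field.} Consider a Markovian solution with field $v\in\cE$. By Lemma \ref{lem-press}, $\wY_0=\Pi(v)$; put $F=f+\Pi(v)$. For every $t$ and almost every $x$,
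\begin{equation}\label{fin}
E|G(\bar X_T)|+E\int_t^T\big(|v|^2+|\nabla v|^2+|F|\big)(s,\bar X_s)\,ds<\infty .
\end{equation}
Since $Y$ is continuous, Lemma \ref{lem-gir}(iii) applies. Under $\bQ$ the process $W'=(X-x)/\sqrt\nu$ is a Brownian motion, and
\[
-dY_s=\big[F(s,X_s)+Z_sY_s\big]ds-\sqrt\nu\,Z_s\,dW'_s .
\]
Lemma \ref{lem-cov}, applied under $\bQ$, gives $Z_s=\nabla v(s,X_s)$. By \eqref{fin} we may take the $\bQ$-expectation. For almost all $(t,x)$ this yields
\begin{equation}\label{mild}
v(t)=\cH_{T-t}G+\int_t^T\cH_{s-t}\big[f+\Pi(v)+(v\cdot\nabla)v\big](s)\,ds .
\end{equation}

\medskip
\textbf{Step 4. Incompressibility.} Let $\theta=\dv v\in L^2_{t,x}$. We have $\dv[\Pi(v)+(v\cdot\nabla)v]=-\dv(\theta v)$, so
\[
\theta(t)=-\int_t^T\cH_{s-t}\dv(\theta v)(s)\,ds,\qquad\theta v\in L^1_{t,x}.
\]
Thus $\theta^\eps$ is absolutely continuous in time with values in every $W^{j,1}$, vanishes at $T$, and satisfies
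\[
\partial_t\theta^\eps+\frac\nu2\Delta\theta^\eps-\dv(\theta^\eps v)=\mathcal R'_\eps:=\dv(\theta v)^\eps-\dv(\theta^\eps v).
\]
Since $\theta,\nabla v\in L^2_{t,x}$, the commutator lemma of \cite{DL} gives $\mathcal R'_\eps\to0$ in $L^1_{t,x}$. Multiply the equation by $\operatorname{sgn}\theta^\eps$ and integrate. We have $\int\operatorname{sgn}\theta^\eps\,\Delta\theta^\eps\le0$ and $\int\dv(|\theta^\eps|v)=0$. Hence $\|\theta^\eps(t)\|_{L^1}\le\|\mathcal R'_\eps\|_{L^1_{t,x}}$, and so $\theta=0$. The right side of \eqref{mild} is therefore a weak solution $u$, and $u=v$ a.e.

\medskip
\textbf{Step 5. The field determines the solution.} Let $X$ be as in Step 3, and let $X^u$ be the process constructed from $u$ in Step 1. By Lemma \ref{lem-gir}(ii) they have the same law. For both, $W-W_t$ is recovered from the path by the same measurable map. So $(X,W-W_t)$ and $(X^u,W-W_t)$ have the same law. Since $X^u$ is a function of $W-W_t$, we get $X=X^u$ a.s. Then $Y=u(\cdot,X)$ and $Z=\nabla u(\cdot,X)$ are determined as well. \qed

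\subsection{Proof of Theorem \ref{thm-unique}}

\textbf{Step 1. Existence.} Lemma \ref{lem-burg} with $\mathbf A=\mathbf P$ and $F=f$ gives a local strong solution. Let $u$ be a strong solution on $[T_0,T]$. By Theorem \ref{thm-global}, the Markovian solution with field $u$ is of order $m$ as soon as
\[
\|\Pi(u)\|_{H^m}\le C\|u\|^2_{H^{m+1}} .
\]
If $m>d/2-1$, this holds because $H^{m+1}$ is an algebra. If $m=d/2-1$, write $\Pi(u)=\nabla(-\Delta)^{-1}\sum_{i,j}\partial_iu^j\partial_ju^i$. For $d\ge3$, use the product law $\dot H^m\cdot\dot H^m\subset\dot H^{m-1}$ together with $\|\Pi(u)\|_{L^2}\le\|u\|_{L^{2d/(d-2)}}\|\nabla u\|_{L^d}$. For $d=2$ the sum equals $-2\det\nabla u$, and the bound is Wente's inequality $\|\det\nabla u\|_{\dot H^{-1}}\le C\|\nabla u\|_{L^2}^2$ \cite{We}.

\medskip
\textbf{Step 2. Uniqueness.} Take any solution of order $m$ on $[T_0,T]$, and put $F=f+\wY_0\in L^1H^m$. Let $\delta$ be given by Lemma \ref{lem-burg} for $\mathbf A=\mathbf I$, this $F$, and $\mathcal K=u([T_0,T])$.

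Suppose that \eqref{burg}, with these data and $w(T)=G$, has a solution $w$ in the class \eqref{class} on $[t_0,T]$. This is the case for $t_0=\max\{T_0,T-\delta\}$. By Proposition \ref{prop-dec}, the given solution is Markovian on $[t_0,T]$, with field $w\in\cE$. By Theorem \ref{thm-global}, $w$ is a weak solution of \eqref{NS}. Both $w$ and $u$ lie in $L^4L^{2d}$, so $w=u$ on $[t_0,T]$. In particular $w(t_0)\in\mathcal K$, and $w$ extends by a further step $\delta$. After finitely many steps we reach $T_0$. The given solution is therefore the Markovian solution with field $u$. \qed

\section{Optimality in dimension three}

\subsection{Axisymmetric flows}

In this section $d=3$, $x=(x',z)$, $r=|x'|$, and $\tau$ is forward time. For an axisymmetric function $\xi$, let $\bK\xi$ be the divergence-free field with vorticity $r\xi e_\theta$:
\begin{equation}\label{psi}
\bK\xi=-\frac{\partial_z\psi}r\,e_r+\frac{\partial_r\psi}r\,e_z,\qquad\psi(x)=\frac1{4\pi}\int\frac{x'\cdot y'}{|x-y|}\,\xi(y)\,dy .
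\end{equation}
Then $\|\bK\xi\|_{L^2}^2=\int\psi\xi$, and $2\pi\psi(r,z)$ is the flux of $\bK\xi$ through the horizontal disc of radius $r$ at height $z$. We use two inequalities, the first from \cite{FS} and the second from \cite{GS}:
\begin{align}
\|\bK\xi\|_{L^\infty}&\le C\|r^2\xi\|_{L^1}^{1/4}\|\xi\|_{L^1}^{1/4}\|\xi\|_{L^\infty}^{1/2},\label{FS}\\
\|(\bK\xi)^r/r\|_{L^\infty}&\le C\|\xi\|_{L^1}^{1/3}\|\xi\|_{L^\infty}^{2/3}.\label{GS}
\end{align}

Call $\zeta$ \emph{admissible} if it is axisymmetric, nonnegative and in $C_c^\infty(\bR^3)$. For admissible $\zeta$, the unforced forward Navier-Stokes equation with viscosity $\kappa$ and datum $\bK\zeta$ has a global solution $U$, continuous in every $H^j$. We call $U$ a \emph{ring flow}. It has the form $U=\bK\xi$, where
\begin{equation}\label{xi}
\partial_\tau\xi+U\cdot\nabla\xi=\kappa\Big(\Delta+\frac2r\partial_r\Big)\xi .
\end{equation}
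See \cite{FS,GS} for these classical facts.

We also regard \eqref{xi} as a linear equation in which a ring flow $U$ is given. It is a drift-diffusion equation in $\bR^5$, so solutions with admissible data are smooth, nonnegative and rapidly decreasing. Their $L^1$ and $L^\infty$ norms do not increase, and
\begin{equation}\label{nash}
\|\xi(\tau)\|_{L^\infty}\le C(\kappa\tau)^{-3/2}\|\xi(0)\|_{L^1} .
\end{equation}
This is the Nash estimate of \cite{FS}; its proof uses only that the drift is divergence free.

Put $V=U-\bK\xi$. Integration by parts gives
\begin{align}
\frac d{d\tau}\int r^2\xi&=2\int rV^r\xi,\qquad\frac12\frac d{d\tau}\|\bK\xi\|_{L^2}^2=\int\xi\,V\cdot\nabla\psi-\kappa\int r^2\xi^2,\label{cons}\\
\frac d{d\tau}\int\xi\Theta&\le\int\xi\big(\partial_\tau\Theta+U^z\partial_z\Theta+\kappa\partial_z^2\Theta\big)\qquad\text{for }\Theta=\Theta(\tau,z)\ge0\text{ of polynomial growth}.\label{test}
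\end{align}
In \eqref{cons} we used $\int\xi\,\partial_z\psi=0$ and $\bK\xi\cdot\nabla\psi=0$. In \eqref{test} we dropped the term $-4\pi\kappa\int\Theta\,\xi|_{r=0}\,dz$.

\subsection{The volume swept by a viscous ring}

Fix a nonzero admissible $\xi_*\le1$ supported in $\bB_1$. In this subsection, constants depend only on $\xi_*$.

\begin{prop}\label{prop-ring}
There are $c_0,c,C>0$ such that the following holds for all small $\kappa$, with $\tau_*=c_0/\kappa$. Let $U$ be a ring flow with viscosity $\kappa$, and let $\xi$ solve \eqref{xi} with $\xi(0)=\xi_*$. Assume that $|U-\bK\xi|\le\kappa$ on $[0,\tau_*]$. Let $\beta$ be a continuous path with $|\beta|\le1$, and let $\Phi_\tau$ be measure-preserving homeomorphisms of $\bR^3$ such that
\[
\frac d{d\tau}\big(\Phi_\tau(y)-\beta_\tau\big)=U(\tau,\Phi_\tau(y)),\qquad0\le\tau\le\tau_* .
\]
Then there is a set $S$ with $|S|\ge c/\kappa$ such that, for all $y\in S$,
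\[
\max_{\tau\le\tau_*}|U(\tau,\Phi_\tau(y))|\ge c,\qquad|\Phi_{\tau_*}(y)|\le C/\kappa .
\]
\end{prop}

\begin{proof}
\textbf{Step 1. Uniform bounds.} Put $b=\bK\xi$, and take $c_0\le1$. We have $0\le\xi\le1$ and $\int\xi\le C$. By \eqref{cons}, $\frac d{d\tau}\int r^2\xi\le\kappa\int(1+r^2)\xi$, so $\int r^2\xi\le C$ on $[0,\tau_*]$. By \eqref{FS}, $|b|\le C$. Since $|\nabla\psi|=r|b|$, \eqref{cons} gives $|\frac d{d\tau}\|b\|_{L^2}^2|\le C\kappa$. We choose $c_0$ so small that
\[
c\le\|b(\tau)\|_{L^2}^2\le C_1\qquad\text{on }[0,\tau_*].
\]
The Biot-Savart law gives $\|b\|_{L^{3/2,\infty}}\le C\|r\xi\|_{L^1}\le C$. Hence $\|b\|_{L^2}^2\le C\|b\|_{L^\infty}^{1/2}$, and $\|b(\tau)\|_{L^\infty}\ge c$.

\medskip
\textbf{Step 2. The flow near a fast point.} Suppose that $|b(\tau,\cdot)|\ge\lambda>0$ at some point of height $z_0$. Let $Q=\{r\le R,\ |z-z_0|\le R\}$. We split the velocity at this point into three parts.
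\begin{itemize}
\item The part of $\xi$ in $\{r>R\}$ has mass at most $CR^{-2}$. By \eqref{FS} it contributes at most $CR^{-1/2}$.
\item The part in $\{r\le R,\ |z-z_0|>R\}$ contributes at most $CR^{-2}$, by the Biot-Savart law.
\item The part in $Q$ contributes at most $C(\int_Qr^2\xi)^{1/4}$, by \eqref{FS}.
\end{itemize}
So there are $R,\eta>0$, depending only on $\lambda$, such that $\int_Qr^2\xi\ge\eta$.

Let $\bar y=(-y',y_3)$ and $\varrho=|x-z_0e_z|+|y-z_0e_z|$. Then
\[
\frac{x'\cdot y'}2\Big(\frac1{|x-y|}-\frac1{|x-\bar y|}\Big)=\frac{2(x'\cdot y')^2}{|x-y||x-\bar y|(|x-y|+|x-\bar y|)}\ge\frac{(x'\cdot y')^2}{\varrho^3}.
\]
Symmetrizing in \eqref{psi} and averaging over the angle, we obtain
\begin{equation}\label{psilow}
\psi(x)\ge\frac{\eta\,r^2}{8\pi(|x-z_0e_z|+2R)^3}.
\end{equation}

This has two consequences. First, adding the fluxes through the discs of radius $h$ at height $z_0+h$ gives
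\begin{equation}\label{log}
\int_{\bB_{2K}(z_0e_z)}|b|\,dx\ge2\pi\int_R^K\psi(h,z_0+h)\,dh\ge c\eta\log(K/R),\qquad K\ge R .
\end{equation}
Second, on the axis $b^z=\lim_{r\to0}2\psi/r^2\ge c(\lambda)>0$ for $|z-z_0|\le1$. From $r\xi=\partial_zb^r-\partial_rb^z$ and $\dv b=0$, integration by parts yields the following identity, which also underlies the monotonicity formula of Choi and Jeong \cite{CJ}:
\[
\int\xi\,b^z\,dx=\pi\int(b^z|_{r=0})^2\,dz+\int\Big(\frac{b^r}r\Big)^2dx .
\]
By Step 1 there is a fast point at every time. Therefore
\begin{equation}\label{drift}
\int\xi\,b^z\,dx\ge c_1>0\qquad\text{on }[0,\tau_*].
\end{equation}

\medskip
\textbf{Step 3. A front that moves far.} Let $L_0\ge1$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-L_0]$ and to $1$ on $[L_0,\infty)$, with $|\chi'|\le C$ and $|\chi''|\le CL_0^{-2}$. Define $\gamma\in C^1$ by
\[
\dot\gamma(\tau)=\sup\{|U(\tau,x)|:\ |z-\gamma(\tau)|\le L_0\},\qquad\gamma(0)=L_0+1 .
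\]
The right side is continuous in $\tau$ and Lipschitz in $\gamma$.

Take $\Theta=\chi(z-\gamma)$ in \eqref{test}. Since $(U^z-\dot\gamma)\chi'(z-\gamma)\le0$, we get $\int\xi\,\chi(z-\gamma)\le CL_0^{-2}$ on $[0,\tau_*]$. Next take $\Theta=\int_{z-\gamma}^\infty(1-\chi)$. By \eqref{drift},
\[
\frac d{d\tau}\int\xi\Theta\le\int\xi\big(\dot\gamma-U^z+|U|\chi(z-\gamma)+C\kappa\big)\le C\dot\gamma-c_1+CL_0^{-2}+C\kappa .
\]
Fix $L_0$ so large that $CL_0^{-2}\le c_1/4$. The integral $\int\xi\Theta$ is nonnegative and is initially at most $CL_0$. So there is a constant $\epsilon>0$ such that, for small $\kappa$,
\[
\gamma(\tau_*)-\gamma(0)\ge2\epsilon\tau_* .
\]

\medskip
\textbf{Step 4. Counting particles.} Put $M=1+2C_1\epsilon^{-2}$. If $\dot\gamma(\tau)\ge\epsilon$ and $\kappa$ is small, then $|b|\ge\epsilon/2$ at a point whose height is within $L_0$ of $\gamma(\tau)$. By \eqref{log}, there is a constant $K$ such that at all such times
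\[
\int_{\bB_K(\gamma(\tau)e_z)}|b|\,dx\ge1+\sqrt{C_1M}.
\]
Put $c_2=|\bB_K|^{-1}$. By the Cauchy-Schwarz inequality, the set $D_\tau=\{x\in\bB_K(\gamma(\tau)e_z):|b(\tau,x)|\ge c_2\}$ then has measure at least $M$.

Let $L=4K+4$ and $J=\lfloor\epsilon\tau_*/L\rfloor$. For small $\kappa$ we have $J\ge\epsilon\tau_*/(2L)$. For $1\le j\le J$, let $\tau_j\le\tau_*$ be the first time at which $\gamma(\tau)-\gamma(0)-\epsilon\tau=jL$. Then
\[
\dot\gamma(\tau_j)\ge\epsilon,\qquad\gamma(\tau_k)-\gamma(\tau_j)=(k-j)L+\epsilon(\tau_k-\tau_j).
\]
Put $A_j=\Phi_{\tau_j}^{-1}(D_{\tau_j})$, so that $|A_j|\ge M$, and let $S=\bigcup_jA_j$.

Suppose that $y\in A_j\cap A_k$ with $j<k$, and let $h=\tau_k-\tau_j$. Between these times the particle rises by at least $L+\epsilon h-2K$. The path $\beta$ accounts for at most $2$ of this, and $U-b$ for at most $\epsilon h/2$. Thus $\int_{\tau_j}^{\tau_k}|b(\tau,\Phi_\tau(y))|\,d\tau\ge(L+\epsilon h)/2$, and
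\[
\int_{\tau_j}^{\tau_k}|b(\tau,\Phi_\tau(y))|^2d\tau\ge\frac{(L+\epsilon h)^2}{4h}\ge\epsilon L .
\]
Summing over consecutive indices $j$ for which $y\in A_j$, we find
\[
\epsilon L\Big(\sum_j\mathbf 1_{A_j}(y)-\mathbf 1_S(y)\Big)\le\int_0^{\tau_*}|b(\tau,\Phi_\tau(y))|^2d\tau .
\]
Integrate in $y$. Since $\Phi_\tau$ preserves measure,
\[
\epsilon L(MJ-|S|)\le C_1\tau_*\le2C_1LJ/\epsilon .
\]
By the choice of $M$, $|S|\ge J\ge c/\kappa$. Each $y\in S$ attains a speed $|U|\ge c_2-\kappa$. The bound on $\Phi_{\tau_*}(y)$ follows from $|U|\le C$ and $\dot\gamma\le C$.
\end{proof}

We now add one small ring to a given smooth datum.

\begin{lem}\label{lem-add}
Let $\zeta$ be admissible, $0<a\le1$ and $n>1/T$. Put $\zeta_\ell=\zeta+a\ell^{-7/2}\xi_*(\cdot/\ell)$. Let $u_\ell$ be the smooth solution of \eqref{NS} with $f=0$ and $G=-\bK\zeta_\ell$, and let $X^\ell$ be its stochastic flow. There is $c>0$, independent of $\ell$, such that for each small $\ell$ there is $\eta>0$ with
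\begin{equation}\label{add}
\bP\Big(\int_t^T\big(|u_\ell(s,X^\ell_s(t,x))|-c\ell^{-3/2}\big)^+ds>\eta\Big)\ge c\ell^{5/2},\qquad 0\le t\le T-\tfrac1n,\quad|x|\le n .
\end{equation}
\end{lem}

\begin{proof}
Constants may depend on $\zeta,a,n,\nu,T$, but not on $\ell$. The field $\mathcal U(\tau)=-u_\ell(T-\tau)$ is a ring flow with viscosity $\nu/2$. By linearity of \eqref{xi}, $\mathcal U=\bK\xi^1+\bK\xi^2$, where $\xi^2(0)=\zeta$ and $\xi^1(0)=\zeta_\ell-\zeta$.

By \eqref{cons}, $\int r^2(\xi^1+\xi^2)$ is conserved, so $\int r^2\xi^2\le C$. Then \eqref{FS} and \eqref{GS} give $|\bK\xi^2|+|(\bK\xi^2)^r/r|\le C$. Using \eqref{cons} again, and \eqref{nash}, we get for $\tau\le T$
\[
\int r^2\xi^1\le C\ell^{3/2},\qquad\|\xi^1\|_{L^1}\le C\ell^{-1/2},\qquad\|\xi^1\|_{L^\infty}\le C\ell^{-1/2}\tau^{-3/2}.
\]
When these are inserted in \eqref{FS}, the powers of $\ell$ cancel. Hence
\begin{equation}\label{unif}
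\|u_\ell(s)\|_{L^\infty}\le C(T-s)^{-3/4}.
\end{equation}

Let $A=a\ell^{-3/2}$, and rescale:
\[
U(\tau,x)=A^{-1}\mathcal U(\ell\tau/A,\ell x),\qquad\xi(\tau,x)=\ell^2A^{-1}\xi^1(\ell\tau/A,\ell x).
\]
Then $U$ is a ring flow with viscosity $\kappa=\nu\ell^{1/2}/(2a)$, and $\xi(0)=\xi_*$. For small $\ell$ we have $|U-\bK\xi|\le C/A\le\kappa$. The time $\tau_*$ corresponds to $h=2c_0\ell^2/\nu$. Put $t_1=T-1/(2n)$, and consider the event
\[
\Big\{\sqrt\nu\sup_{T-h\le s\le T}|W_s-W_T|\le\ell,\quad|W_{T-h}-W_{t_1}|\le1\Big\}.
\]
Its probability is at least $c$, by Brownian scaling and independence.

On this event, Proposition \ref{prop-ring} applies to $\Phi_\tau(y)=\ell^{-1}X^\ell_{T-\ell\tau/A}(t_1,\ell y)$. It gives a set of starting points $y$, of measure at least $c\ell^3/\kappa\ge c'\ell^{5/2}$, for which
\[
\max_s|u_\ell(s,X^\ell_s(t_1,y))|\ge cA,\qquad|X^\ell_{T-h}(t_1,y)|\le C\ell/\kappa\le C .
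\]
By \eqref{unif}, these points lie in a fixed ball $\bB_{R_0}$. The trajectories are continuous, so by monotone convergence there is $\eta>0$ such that, with a smaller $c$,
\[
\int_{\bB_{R_0}}\bP\Big(\int_{t_1}^T\big(|u_\ell(s,X^\ell_s(t_1,y))|-c\ell^{-3/2}\big)^+ds>\eta\Big)dy\ge c\ell^{5/2}.
\]
On $[0,t_1]$ the drift is bounded uniformly in $\ell$, again by \eqref{unif}. By the Gaussian lower bound \cite{Ar}, the density of $X^\ell_{t_1}(t,x)$ is at least $c$ on $\bB_{R_0}$ whenever $t\le T-1/n$ and $|x|\le n$. The Markov property now gives \eqref{add}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}

\textbf{Part (i).} Starting from $\zeta=0$, we apply Lemma \ref{lem-add} for each integer $n>1/T$ in turn, choosing first $a_n$ and then $\ell_n$. Let $G_n,u_n,X^n,\eta_n$ be the resulting objects. Let $\lambda_n=c\ell_n^{-3/2}$ and $\pi_n=c\ell_n^{5/2}$ be the quantities in \eqref{add}. We take $\ell_n$ so small that
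\[
\lambda_n\ge1,\qquad\lambda_n^{5/3+1/n}\pi_n\ge n ,
\]
and we pick $\delta_n>0$ with $T\delta_n/\eta_n^2+\sqrt{\delta_n/\nu}\le\pi_n/2$.

The increment $\|G_k-G_{k-1}\|_{L^2}=a_k\|\bK\xi_*\|_{L^2}$ does not depend on $\ell_k$. We can therefore choose each $a_k$ so small, in terms of the earlier stages, that $G=\lim G_n$ exists in $L^2_\sigma$ and
\[
T\|G-G_n\|_{L^2}^2\exp\big(2\|\nabla u_n\|_{L^1L^\infty}\big)\le2^{-n}\delta_n\qquad\text{for all }n .
\]

Let $u$ be a Leray-Hopf solution on $[T_0,T]$ with datum $G$. The weak-strong stability estimate \cite{Lem} reads $\|u-u_n\|_{L^\infty L^2}\le\|G-G_n\|_{L^2}\exp\|\nabla u_n\|_{L^1L^\infty}$. Fix $t\in[T_0,T)$, and put
\[
e_n(x)=E\int_t^T|u-u_n|^2(s,X^n_s(t,x))\,ds .
\]
By \eqref{incomp}, $\int e_n\,dx\le2^{-n}\delta_n$. By the Borel-Cantelli lemma, for almost every $x$ we have $e_n(x)\le\delta_n$ for all large $n$. For such $x$ and large $n$, \eqref{add} and Chebyshev's inequality give
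\[
\bP\Big(\int_t^T\big(|u(s,X^n_s)|-\lambda_n\big)^+ds>0\Big)\ge\pi_n-T\delta_n/\eta_n^2 .
\]
Let $(X,Y,Z)$ be the Markovian solution with field $u$. By Lemma \ref{lem-gir}(iii), for almost every $x$ the relative entropy of the law of $X^n(t,x)$ with respect to that of $X(t,x)$ is $e_n(x)/(2\nu)$. By Pinsker's inequality, their total variation distance is at most $\sqrt{\delta_n/\nu}$. Since $Y_s=u(s,X_s)$, we conclude that
\[
\bP\big(\sup_s|Y_s|>\lambda_n\big)\ge\pi_n/2 .
\]
For $q>5/3$ and all large $n$, this gives $E\sup_s|Y_s|^q\ge\lambda_n^q\pi_n/2\ge n/2$.

\medskip
\textbf{Part (ii).} Albritton, Bru\'e and Colombo \cite[Theorem 1.3]{ABC} construct two distinct Leray-Hopf solutions $U$ of the forward equation on $\bR^3$, with zero datum and the same force $g$. For $\tau>0$, $j\ge0$ and $2\le\rho\le\infty$, they satisfy
\[
\|\nabla^jU(\tau)\|_{L^\rho}\le C_j\tau^{(3/\rho-1-j)/2},\qquad\|\nabla^jg(\tau)\|_{L^\rho}\le C_j\tau^{(3/\rho-3-j)/2}.
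\]
They are regular for $\tau>0$, so they differ on every interval $(0,\delta)$. By scaling, we may take the viscosity to be $\nu/2$ and the time interval to be $(0,T)$. Interpolating between $L^2$ and $H^1$,
\[
\|\mathbf Pg(\tau)\|_{H^m}+\|\Pi(U(\tau))\|_{H^m}\le C\tau^{-3/4-m/2},
\]
which is integrable for $m<1/2$. After reversing time, Theorem \ref{thm-global} gives two distinct solutions of order $m$, with $G=0$ and $f=-\mathbf Pg(T-\cdot)$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-cov}}

Fix $t<a<b<T$. For $0<h<T-b$ and $g\in L^2H^1$, put
\[
\Gamma_h(g)=\frac1h\int_a^b\big(g(s+h,\bar X_{s+h})-g(s,\bar X_s)\big)\otimes(\bar X_{s+h}-\bar X_s)\,ds .
\]
We claim that $E|\Gamma_h(g)|\le C\|g\|_{L^2H^1}$, uniformly in $h$. Split the increment of $g$ as $k^1_s+k^2_s$, where
\[
k^1_s=g(s+h,\bar X_{s+h})-g(s+h,\bar X_s),\qquad k^2_s=g(s+h,\bar X_s)-g(s,\bar X_s).
\]
For $s\ge a$, $\bar X_s$ has a bounded density and is independent of $\bar X_{s+h}-\bar X_s$. Hence $E|k^1_s|^2\le Ch\|\nabla g(s+h)\|_{L^2}^2$, and the Cauchy-Schwarz inequality bounds the contribution of $k^1$. The process $k^2$ is adapted. By the stochastic Fubini theorem, its contribution equals
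\[
\int_a^{b+h}\Big(\frac1h\int_{(r-h)\vee a}^{r\wedge b}k^2_s\,ds\Big)\otimes d\bar X_r .
\]
The second moment of this integral is at most $CE\int_a^b|k_s^2|^2ds\le C\|g\|^2_{L^2_{t,x}}$. This proves the claim.

Regularized covariations of continuous semimartingales converge in probability to their bracket \cite{RV}. For smooth compactly supported $g$ we thus have $\Gamma_h(g)\to\nu\int_a^b\nabla g(s,\bar X_s)\,ds$. By the claim and density, this holds for $g=v$ as well. But $Y_s=v(s,\bar X_s)$ a.e., so $\Gamma_h(v)$ also converges to $\langle Y,\bar X\rangle_b-\langle Y,\bar X\rangle_a$. Since $a$ and $b$ are arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem-dens}}

Take $t=0$. For $\delta>0$ define
\[
N(s)=\sup\{E\,\cH_\delta h(X_s):\ h\ge0,\ \|h\|_{L^k}\le1\},\qquad M=\sup_{0<s\le T}s^{d/(2k)}N(s)<\infty .
\]
By Jensen's inequality, $\|\cH_\delta g(X_r)\|_{L^{q'}(\Omega)}\le N(r)^{1/q'}\|g\|_{L^{kq'}}$. Let $h\ge0$ with $\|h\|_{L^k}\le1$, and apply It\^o's formula to $\cH_{\delta+s-r}h(X_r)$ on $[s/2,s]$:
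\begin{align*}
E\,\cH_\delta h(X_s)&=E\,\cH_{\delta+s/2}h(X_{s/2})+E\int_{s/2}^sY_r\cdot\cH_\delta\nabla\cH_{s-r}h(X_r)\,dr\\
&\le Cs^{-\frac d{2k}}+C\int_{s/2}^sN(r)^{1/q'}(s-r)^{-\frac12-\frac d{2kq}}\,dr .
\end{align*}
The singularity is integrable because $kq>d$. Hence $M\le C+CM^{1/q'}$, and $M$ is bounded independently of $\delta$. Letting $\delta\to0$ proves the estimate for $h\in C_c(\bR^d)$. By duality, $X_s$ has a density in $L^{k'}$ with the same bound, which gives the general case. \qed

\end{document}
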